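# Integrable Chebyshev nets and pairs of pseudospherical surfaces: the full parameter space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marvan showed that generic Chebyshev nets with $K+\kappa\sigma=0$ correspond to pairs of pseudospherical surfaces, and left open the general integrable class $K+\kappa\sigma+\lambda=0$. We solve the local problem for all $\kappa\neq0$ and all $\lambda$, with no genericity assumption. These nets correspond bijectively, by a linear construction, to pairs of surfaces of curvature $-\kappa^2/4$, one in Euclidean space and one in the space form of curvature $\lambda$. A second form of the construction reduces to Marvan's at $\lambda=0$. We also obtain solutions in Weierstrass functions that realise generic jets of arbitrarily high order.

## 1. Introduction

A *net* on a surface $r$ in $\mathbb E^3$ is an ordered pair of transversal foliations. It is *Chebyshev* if it has parameters $x,y$ with $|r_x|=|r_y|=1$. Then $r_{xy}=\sigma\,r_x\times r_y$, and $\sigma$ is called the *Schief curvature* [8]. Let $K$ be the Gauss curvature and $n$ the unit normal.

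Krasil'shchik and Marvan [4] found a zero-curvature representation for Chebyshev nets satisfying a linear relation between $K$, $\sigma$ and $1$. The cases of constant $K$ and of constant $\sigma$ are understood [7, Remark 6.1]. The remaining case is
$$K+\kappa\sigma+\lambda=0,\qquad \kappa\ne0 .$$
We call such a Chebyshev net a *$(\kappa,\lambda)$-net*.

### Previous results

The best result known to me is Marvan's [7, Theorems 8.2 and 9.3]. It is local and treats $\lambda=0$.

* On a $(\kappa,0)$-net, the form $dm=n\times dn-\kappa(r_x\,dx-r_y\,dy)$ is closed. Where $\sigma\neq0$, the surfaces $r^\pm=r\pm m/\kappa$ have curvature $-\kappa^2$ and normal $n$.
* Conversely, relate two surfaces of curvature $-\kappa^2$ by equal normals, and assume that no asymptotic directions correspond. Then the middle surface $\frac12(r^++r^-)$ carries two such nets.

The form above is closed only when $\lambda=0$ [7, Proposition 7.1]. Marvan reports that he could not turn the zero-curvature representation into solutions, and he lists the full parameter space as his first open task. I know of no later work on $\lambda\ne0$.

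### New results

Let $M(c)$ be the three-dimensional space form of curvature $c$, with a base point $0$ and a positive orthonormal basis $e_1,e_2,e_3$ there. A *germ* of a surface, or of a net, is a smooth germ at $0$ with normal $e_3$. Put
$$a=\kappa/2,\qquad \Delta=a^2+\lambda ,$$
and consider the curve
$$Z^2=R(T):=(T^2-1)(a^2-\Delta T^{-2}). \tag{1}$$
It has genus one unless $\lambda\Delta=0$.

Each surface of constant curvature below has an extended frame, found by solving linear ordinary differential equations. Given two such surfaces, we place their frames near the punctures $T=0,\infty$ of (1). A pair of points is *matched* if the two frames are, up to regular right factors, restrictions of one function $F=F_0(T)+ZF_1(T)$ holomorphic on (1). This is a homogeneous linear Riemann–Hilbert problem, stated precisely in Section 4. To a matched pair we assign the point
$$r=F_1(1)F_0(1)^{-1}. \tag{2}$$

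**Theorem A.** *Let $\kappa\neq0$ and $\lambda\in\mathbb R$. Let $S_1\subset\mathbb E^3$ and $S_2\subset M(\lambda)$ be any germs of intrinsic curvature $-\kappa^2/4$.*

1. *The matched pairs near $(0,0)$ form the graph $\Sigma$ of a diffeomorphism germ $S_1\to S_2$. Both the equation of $\Sigma$ and the function $F$ are given by the convergent series (6).*
2. *Formula (2) immerses $\Sigma$ in $\mathbb E^3$. It carries the asymptotic lines of $S_1$, preserving their lengths, to a $(\kappa,\lambda)$-net. At $0$ the second fundamental forms satisfy $\mathrm{II}=\mathrm{II}_1+\mathrm{II}_2$.*
3. *Every germ of a $(\kappa,\lambda)$-net arises from exactly one pair $(S_1,S_2)$.*

When $\Delta>0$, both surfaces can be taken in $\mathbb E^3$. For a germ $S\subset\mathbb E^3$ of curvature $-\kappa^2$, the map $X\mapsto n\times dn(X)$ has eigenvalues $\pm\kappa$. Its eigenlines $L_\pm(S)$ at $0$ are the asymptotic directions.

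**Theorem B.** *Let $\Delta=b^2$ with $b\ne0$ real. The matching problem and formula (2) give a bijection between*

* *pairs of germs $S^+,S^-\subset\mathbb E^3$ of curvature $-\kappa^2$ with $L_+(S^+)\ne L_-(S^-)$ and $L_-(S^+)\neq L_+(S^-)$, and*
* *germs of $(\kappa,\lambda)$-nets with $\sigma(0)\ne a-b$.*

*For $\lambda=0$ and $b=a$, matched points are points with equal normals, (2) is the middle surface, and $S^\pm$ are Marvan's surfaces $r^\pm$.*

Both signs of $b$ are allowed, so Theorem B covers every germ when $\Delta>0$. At $\lambda=0$ it gives the exact nondegeneracy condition for Marvan's correspondence.

**Theorem C.** *Let $\lambda\Delta\neq0$. There is a family of $(\kappa,\lambda)$-nets, indexed by polynomials in $T^{\pm1}$ and $Z$, for which the matching problem is a finite system of linear algebraic equations. Its coefficients are explicit in exponentials and Weierstrass functions.*

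*These nets realise every finite jet of every germ of a $(\kappa,\lambda)$-net for which $0$ is not an umbilic of $S_2$. This condition always holds if $\Delta>0$.*

As in [7], the results are local, and the matched pairs are determined implicitly by two equations. Unlike the middle-surface construction, the general correspondence uses a base point.

### Method and credit

Splitting extended frames goes back to Krichever's d'Alembert formula [5]. See Toda [10] for pseudospherical surfaces, and Brander and Dorfmeister [1] for its use in relating different geometries. Formula (2) is of Sym's type [9].

In [1, 5, 10] the spectral parameter is rational. In positive genus, zero-curvature equations with fixed poles are in general overdetermined (see [6]), and here the splitting has a two-dimensional obstruction. The new step is to work with four independent variables and obtain the surface as the zero set of this obstruction.

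## 2. Flat forms

Identify $\mathbb R^3$ with $\operatorname{Im}\mathbb H$ by $(e_1,e_2,e_3)=(\mathbf i,\mathbf j,\mathbf k)/2$. The commutator is then the cross product. Put $\mathbb H_0=\mathbb R+\mathbb Re_3$ and $\mathbb H_1=\mathbb Re_1+\mathbb Re_2$, and let $U(1)$ be the group of unit quaternions in $\mathbb H_0$. For 1-forms write $[\varphi,\psi]=\varphi\wedge\psi+\psi\wedge\varphi$.

A germ in $\mathbb E^3$, parametrised by $(U,o)$, has a unit quaternion frame $f$ with $f(o)=1$ and $n=fe_3f^{-1}$. Write
$$dr=f\vartheta f^{-1},\qquad f^{-1}df=\alpha+\beta .$$
Here $\alpha$ takes values in $\mathbb Re_3$, the forms $\beta,\vartheta$ take values in $\mathbb H_1$, and $\vartheta$ is pointwise invertible.

An adapted frame of a germ in $M(c)$ gives forms of the same kind. With $D=d+[\alpha,\cdot\,]$ and $A=\vartheta\wedge\vartheta$, the structure equations are
$$D\vartheta=D\beta=0,\qquad[\beta,\vartheta]=0,\qquad d\alpha+\beta\wedge\beta+cA=0. \tag{3}$$
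Moreover $d\alpha=-KA$ and $\mathrm{II}=\langle[e_3,\beta],\vartheta\rangle$. By Bonnet's theorem, germs correspond to solutions of (3), modulo reparametrisations and frame rotations $u:U\to U(1)$ with $u(o)=1$.

Put $\Delta_1=a^2$, $\Delta_2=\Delta$, $T_1=T$ and $T_2=T^{-1}$, so that $R=\sum_j\Delta_j(T_j^2-1)$. For an $\mathbb H_1$-valued form $\beta_j$, consider the conditions
$$D\beta_j=0,\qquad[\beta_j,\vartheta]=0,\qquad\beta_j\wedge\beta_j=-\Delta_jA. \tag{$C_j$}$$

**Lemma 1.** *Given a Chebyshev net on a germ in $\mathbb E^3$, write $\vartheta=p\,dx+q\,dy$ and put $\beta_1=a(p\,dx-q\,dy)$. This is a bijection between Chebyshev nets on the germ and solutions of $(C_1)$. The net is a $(\kappa,\lambda)$-net if and only if $\beta_2=\beta-\beta_1$ satisfies $(C_2)$. Also*
$$[\beta_1,\beta_2]=\kappa(a-\sigma)A. \tag{4}$$

*Proof.* The equation $D\vartheta=0$ says that $D_yp=D_xq$. This vector is orthogonal to the unit vectors $p$ and $q$, so it vanishes. Hence $D\beta_1=0$. The other two equations in $(C_1)$ are immediate.

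Conversely, let $\beta_1=aP\vartheta$ satisfy $(C_1)$, where $P$ is a field of endomorphisms of $\mathbb H_1$. We have $[P\vartheta,\vartheta]=(\operatorname{tr}P)A$ and $P\vartheta\wedge P\vartheta=(\det P)A$. So $P$ has eigenvalues $\pm1$, and
$$\tfrac12(1+P)\vartheta=p\,\omega,\qquad\tfrac12(1-P)\vartheta=q\,\omega'$$
with unit vectors $p,q$ and independent real forms $\omega,\omega'$. Both expressions are $D$-closed. Since $Dp\perp p$ and $Dq\perp q$, we get $d\omega=d\omega'=0$. Their primitives are Chebyshev parameters.

The definition of $\sigma$ reads $[\beta(\partial_y),p]=[\beta(\partial_x),q]=\sigma[p,q]$. Therefore $[\beta,\beta_1]=-\kappa\sigma A$. This gives (4) and
$$\beta_2\wedge\beta_2=(K+\kappa\sigma-a^2)A .$$
The right side equals $-\Delta A$ exactly when $K+\kappa\sigma+\lambda=0$. The first two equations of $(C_2)$ follow from (3) and $(C_1)$. ∎

If $\Delta=b^2>0$, we may exchange $\beta_1$ and $\beta_2$. So *a surface carrying a $(2a,\lambda)$-net also carries a $(2b,-\lambda)$-net*. This extends the occurrence of two nets in Marvan's theorem.

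Call a form $\mathcal A$ *flat* if $d\mathcal A+\mathcal A\wedge\mathcal A=0$. In the next lemma the spectral variables are central and satisfy only the stated relations. The form $\alpha$ is $\mathbb Re_3$-valued, the other forms are $\mathbb H_1$-valued, and $\vartheta$ is invertible.

**Lemma 2.**

(a) *Let $Z^2=R(T)$. The form*
$$\mathcal A=\alpha+T\beta_1+T^{-1}\beta_2+Z\vartheta \tag{5}$$
*is flat if and only if $(\alpha,\beta_1+\beta_2,\vartheta)$ describes a surface in $\mathbb E^3$ and $\beta_1$ describes a $(\kappa,\lambda)$-net on it.*

(b) *Let $Z_j^2=\Delta_jT_j^2-a^2$. The form $\alpha+T_j\beta+Z_j\vartheta$ is flat if and only if $(\alpha,\beta,\vartheta)$ describes a surface of curvature $-a^2$ in $M(\Delta_j-a^2)$. This space is $\mathbb E^3$ for $j=1$ and $M(\lambda)$ for $j=2$.*

(c) *Let $\varepsilon=\pm1$, $\mu=\frac12\beta-\varepsilon a\vartheta$ and $\nu=\frac12\beta+\varepsilon a\vartheta$. The form $\alpha+T\mu+T^{-1}\nu$ is flat if and only if $(\alpha,\beta,\vartheta)$ describes a surface of curvature $-\kappa^2$ in $\mathbb E^3$.*

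*Proof.* (a) The curvature of (5) is
$$\sum_j\Big(T_jD\beta_j+T_jZ[\beta_j,\vartheta]+T_j^2(\beta_j\wedge\beta_j+\Delta_jA)\Big)+ZD\vartheta+\Big(d\alpha+[\beta_1,\beta_2]-(\Delta_1+\Delta_2)A\Big).$$
The nonconstant terms vanish exactly when $(C_1)$, $(C_2)$ and $D\vartheta=0$ hold. The constant term is then $d\alpha+\beta\wedge\beta$, where $\beta=\beta_1+\beta_2$. Apply Lemma 1.

(b) The curvature is
$$T_jD\beta+Z_jD\vartheta+T_jZ_j[\beta,\vartheta]+T_j^2(\beta\wedge\beta+\Delta_jA)+(d\alpha-a^2A).$$
Compare with (3).

(c) Flatness means $D\mu=D\nu=0$, $\mu\wedge\mu=\nu\wedge\nu=0$ and $d\alpha+[\mu,\nu]=0$. The two middle equations say that $[\beta,\vartheta]=0$ and $\beta\wedge\beta=-\kappa^2A$. They also imply $[\mu,\nu]=\beta\wedge\beta$. ∎

Form (5) is a rewriting of the representation in [4]. Form (c) is classical. For families like (b), see [3].

## 3. A factorisation lemma

Fix $\rho>1$ such that all zeros of $R$ in $\mathbb C^*$ lie in $\rho^{-1}<|T|<\rho$. For $j=1,2$, let $\mathfrak B_j$ consist of the series
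$$f=\sum_{k\in\mathbb Z}\big(c_kT_j^k+d_kT_j^{k-1}Z\big),\qquad c_k,d_k\in\mathbb H_{k\bmod 2},\qquad\|f\|=\sum_k(|c_k|+|d_k|)\rho^k<\infty .$$
With the relation $Z^2=R(T)$, this is a real Banach algebra: $\|fg\|\le C\|f\|\|g\|$, with $C$ independent of $\rho$.

Conjugation $f\mapsto\bar f$ acts on the coefficients. The element $\bar ff=f\bar f$ has real coefficients. We call $f$ *unitary* if $\bar ff=1$.

The $k$-th term of the series has *degree* $k$. Let $O_k$ be the closed subspace of series of degree at most $k$. Then $O_kO_l\subset O_{k+l}$. The *symbol* of $f\in O_k$ is
$$c_k+d_k\xi\in\mathbb H\otimes\mathbb R[\xi]/(\xi^2-\Delta_j).$$
Symbols multiply, with $\xi$ standing for $Z/T_j$.

Put $\mathfrak B=\mathfrak B_1\times\mathfrak B_2$, with $O_k$ defined componentwise. We use three pairs of algebras $\mathfrak F\subset\mathfrak A$.

**(I) $\mathfrak E\subset\mathfrak B$.** Let $\mathfrak E$ consist of the pairs whose two components are the same series $F_0(T)+ZF_1(T)$. Define $\ell:\mathfrak B\to\mathbb H_1$ as the coefficient of the monomial $Z$ in the first component minus that in the second.

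The monomial $Z$ has positive degree in both components. Every other nonconstant monomial has positive degree in exactly one. Collecting the terms of positive degree therefore gives
$$\mathfrak E+O_0=\ker\ell,\qquad\mathfrak E\cap O_0=\mathbb H_0 .$$
Elements of $\mathfrak E\cap O_1$ involve only $1,T,T^{-1},Z$.

**(II) $\mathfrak M_j\subset\mathfrak B_j$.** Put
$$Z_1=Z(1-\Delta a^{-2}T^{-2})^{-1/2},\qquad Z_2=Z(1-T^2)^{-1/2}.$$
Then $Z_j^2=\Delta_jT_j^2-a^2$, and $Z_j/Z$ is an invertible scalar series in $1+O_{-2}$. So $Z_j$ may replace $Z$ in the description of $\mathfrak B_j$ and $O_k$.

Let $\mathfrak M_j$ be the closed subalgebra of series in $T_j^k$ and $T_j^kZ_j$ with $k\ge0$. Then $\mathfrak M_j+O_0=\mathfrak B_j$ and $\mathfrak M_j\cap O_0=\mathbb H_0$. Elements of $\mathfrak M_j\cap O_1$ involve only $1,T_j,Z_j$.

**(III) $\mathfrak L\subset\Lambda$.** Let $\Lambda\subset\mathfrak B$ consist of the pairs not involving $Z$, and put $\mathfrak L=\Lambda\cap\mathfrak E$. Within $\Lambda$ we have $\mathfrak L+O_0=\Lambda$ and $\mathfrak L\cap O_0=\mathbb H_0$. Elements of $\mathfrak L\cap O_1$ involve only $1,T,T^{-1}$.

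In case (I) put $\mathfrak N=(Z\mathbb H_1,0)$. In cases (II) and (III) put $\mathfrak N=0$ and take $\ell=0$. Let $\mathfrak F_0\subset\mathfrak F$ consist of the elements with zero constant term. In each case
$$\mathfrak A=O_0\oplus\mathfrak F_0\oplus\mathfrak N$$
is a sum of closed subspaces, so the projection $\Pi$ onto $O_0$ is bounded. Both $\Pi$ and $\ell$ commute with right multiplication by $\mathbb H_0$.

For $G\in\mathfrak A$ near $1$, let $\mathcal K_G$ be the operator $f\mapsto\Pi((1-G)f)$ on $O_0$. Define
$$h(G)=\sum_{k\ge0}\mathcal K_G^{\,k}\,1,\qquad w(G)=\ell\big(G\,h(G)\big). \tag{6}$$
These maps are analytic. We have $h(1)=1$ and $w(1)=0$. Since $\ell(O_0)=0$, we also have $dw_1=\ell$.

**Lemma 3.** *Let $G$ be unitary and near $1$. There is a nonzero $H\in O_0$ with $GH\in\mathfrak F$ if and only if $w(G)=0$. In that case the solutions are $H=h(G)c$ with $c\in\mathbb H_0$, and $|h|^2:=\overline{h(G)}h(G)$ is a positive constant.*

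*In particular $H=h(G)/|h|$ is a unitary solution, and it is the only one up to a right factor in $U(1)$.*

*Proof.* The operator $f\mapsto\Pi(Gf)$ on $O_0$ is $1-\mathcal K_G$. It is invertible, and $\Pi(Gh)=1$ for $h=h(G)$. Thus $Gh\in1+\mathfrak F_0+\mathfrak N$, and $Gh\in\mathfrak F$ exactly when $w(G)=0$.

Suppose $GH\in\mathfrak F$ has constant term $c$. Then $\Pi(GH)=c$, so $H=hc$. If $H\neq0$, then $c\ne0$, and hence $Gh\in\mathfrak F$.

In that case $\bar hh=\overline{Gh}\,Gh$ lies in $\mathfrak F\cap O_0=\mathbb H_0$. It is real and close to $1$. ∎

## 4. Proofs of Theorems A and B

A *seed* in one of our algebras is a smooth germ $\Phi$ of unitary elements, defined on a two-dimensional $(U,o)$, with $\Phi(o)=1$ and $\Phi^{-1}d\Phi\in O_1$. We identify seeds that differ by a reparametrisation and a right $U(1)$-valued factor. A seed in $\mathfrak E$ or $\mathfrak B_j$ is *regular* if the coefficient of $Z$ in $d\Phi_o$ is an isomorphism $T_oU\to\mathbb H_1$.

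Each flat form in Lemma 2 integrates to a seed, the *extended frame*. Conversely, for a seed in $\mathfrak F$, the form $\Phi^{-1}d\Phi$ is flat, imaginary, and takes values in $\mathfrak F\cap O_1$. So Lemma 2 gives the following bijections.

| Germs | Seeds |
|---|---|
| $(\kappa,\lambda)$-nets | regular seeds in $\mathfrak E$ |
| surfaces of curvature $-a^2$ in $M(\Delta_j-a^2)$ | regular seeds in $\mathfrak M_j$ |
| surfaces of curvature $-\kappa^2$ in $\mathbb E^3$ (for fixed $\varepsilon$) | seeds in $\mathfrak L$ with $\nu-\mu$ invertible at $o$ |

In the first row the surface is given by (2). Indeed $R(1)=0$, so at $T=1$ the equation $dF=F\mathcal A$ becomes
$$dF_0=F_0(\alpha+\beta),\qquad dF_1=F_1(\alpha+\beta)+F_0\vartheta .$$
Thus $F_0(1)=f$ and $d\big(F_1(1)F_0(1)^{-1}\big)=f\vartheta f^{-1}=dr$.

### Two product decompositions

We write $\mathfrak B=\mathfrak A'\times\mathfrak A''$ in two ways, with subalgebras $\mathfrak F'\subset\mathfrak A'$ and $\mathfrak F''\subset\mathfrak A''$.

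*For Theorem A* we use $\mathfrak B_1\times\mathfrak B_2$, with subalgebras $\mathfrak M_1,\mathfrak M_2$.

*For Theorem B* let $v_j=(R/(\Delta_jT_j^2))^{1/2}\in1+O_{-2}$. For $\varepsilon=\pm1$, substitute
$$Z\mapsto-\varepsilon aTv_1\ \text{ in }\mathfrak B_1,\qquad Z\mapsto\varepsilon bT^{-1}v_2\ \text{ in }\mathfrak B_2. \tag{7}$$
The two signs together give an isomorphism $\mathfrak B\cong\Lambda\times\Lambda$ that preserves conjugation and every $O_k$. Both subalgebras are $\mathfrak L$.

Given seeds $\Phi'$ in $\mathfrak A'$ and $\Phi''$ in $\mathfrak A''$, put
$$G=(\Phi',\Phi''):U'\times U''\to\mathfrak B .$$

**Definition.** A point of $U'\times U''$ is *matched* if $F=GH$ lies in $\mathfrak E$ there for some nonzero $H\in O_0$.

From now on $\ell$ and $w$ are those of case (I). Call the pair of seeds *nondegenerate* if $\ell\circ dG_{(o,o)}$ is invertible on each of $T_oU'$ and $T_oU''$.

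**Proposition 4.**

(a) *For a nondegenerate pair, the matched points near $(o,o)$ form the graph $\Sigma$ of a diffeomorphism germ. On $\Sigma$, the normalised solution $F=GH$ is a seed in $\mathfrak E$.*

(b) *Every seed $F$ in $\mathfrak E$ factors as $(\Phi',\Phi'')H$, where $\Phi',\Phi''$ are seeds in $\mathfrak F',\mathfrak F''$ on the same domain and $H\in O_0$ is unitary. These seeds are unique up to $U(1)$-valued factors.*

(c) *For nondegenerate pairs of seeds in $\mathfrak F',\mathfrak F''$, the operations (a) and (b) are mutually inverse.*

*In both (a) and (b), at the base point,*
$$dF\equiv(d\Phi',d\Phi'')\pmod{O_0}. \tag{8}$$

*Proof.* (a) By Lemma 3, $\Sigma=\{w\circ G=0\}$. Since $dw_1=\ell$, the implicit function theorem shows that $\Sigma$ is a graph over each factor. On $\Sigma$ take $H=h(G)/|h|$. Then $F$ is smooth and unitary, it equals $1$ at the base point, and
$$F^{-1}dF=H^{-1}(G^{-1}dG)H+H^{-1}dH\in O_1. \tag{9}$$
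At the base point $H=1$, which gives (8).

(b) Apply Lemma 3, in case (II) or (III), to each component of $F$. There is no obstruction in these cases. The computation (9) shows that the resulting maps are seeds and satisfy (8).

(c) If $F$ comes from (a), then $F=GH$ is a factorisation as in (b), with the two seeds reparametrised by the projections of $\Sigma$. By uniqueness, (b) returns the original pair.

Conversely, suppose (b) produces a nondegenerate pair on $U$. Every point of the diagonal in $U\times U$ is matched. The diagonal and $\Sigma$ are both two-dimensional, so their germs coincide. By uniqueness in Lemma 3, (a) returns $F$. ∎

The construction does not depend on $\rho$. Extended frames converge for every $\rho$, so a solution $H$ for one value of $\rho$ is a solution for all larger values. The two surface germs $\Sigma$ therefore coincide.

### Proof of Theorem A

Let $S_j$ have forms $(\alpha^j,\beta^j,\vartheta^j)$ and extended frame $\Phi_j$ in $\mathfrak M_j$. Since $Z_j/Z\in1+O_{-2}$, we have $\ell\circ dG=\vartheta^1-\vartheta^2$ at the base point. So the pair is nondegenerate, and Proposition 4(a) gives part 1.

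Write $F^{-1}dF$ in the form (5). On the tangent plane of $\Sigma$ at the base point, (8) says
$$\vartheta=\vartheta^1=\vartheta^2,\qquad\beta_1=\beta^1,\qquad\beta_2=\beta^2. \tag{10}$$
Hence $F$ is regular and describes a $(\kappa,\lambda)$-net, with $\mathrm{II}=\mathrm{II}_1+\mathrm{II}_2$ at $0$.

On $S_1$, the form $\beta^1$ satisfies $(C_1)$. By Lemma 1, $\beta^1=a(p'dx'-q'dy')$ for a Chebyshev net, and the formula for $\mathrm{II}$ shows that this net is asymptotic.

Take symbols in the first component of (9) and set $\xi=\pm a$. We find that $\beta_1\pm a\vartheta$ and $\beta^1\pm a\vartheta^1$ differ by a rotation of $\mathbb H_1$ at every point of $\Sigma$. So $p\,dx$ is a rotation of $p'dx'$, and $q\,dy$ is a rotation of $q'dy'$. Thus $dx=\pm dx'$ and $dy=\pm dy'$, which proves part 2.

Finally, start with any germ of a $(\kappa,\lambda)$-net and apply Proposition 4(b) to its extended frame. Equations (10) hold again, so both seeds are regular and define germs $S_1,S_2$. Proposition 4(c) gives part 3. ∎

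### Proof of Theorem B

Give $S^\varepsilon$ the extended frame of Lemma 2(c) with sign $\varepsilon$, and place it in the factor $\varepsilon$ of (7). At the base point, the coefficients of $Z$ in the two components of $dG$ are
$$\frac{\mu^--\mu^+}{2a}\qquad\text{and}\qquad\frac{\nu^+-\nu^-}{2b}.$$
Hence $\ell\circ dG=\frac12(\psi^--\psi^+)$, where $\psi^\varepsilon=\mu^\varepsilon/a+\nu^\varepsilon/b$.

The maps $\mu^\varepsilon$ and $\nu^\varepsilon$ are nonzero multiples of the complementary projections onto $L_{-\varepsilon}(S^\varepsilon)$ and $L_\varepsilon(S^\varepsilon)$. So each $\psi^\varepsilon$ is invertible, and every pair $S^+,S^-$ is nondegenerate.

On the tangent plane of $\Sigma$ at the base point we have $\psi^+=\psi^-=:\psi$. Let $P^\varepsilon$ be the projection onto $L_{-\varepsilon}(S^\varepsilon)$ along $L_\varepsilon(S^\varepsilon)$. By (8),
$$\vartheta=\frac{\mu^--\mu^+}{2a}=\tfrac12(P^--P^+)\psi .$$
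A difference of two rank-one endomorphisms of a plane is invertible exactly when their images differ and their kernels differ. So $F$ is regular exactly under the stated conditions on $L_\pm$.

Conversely, factor the extended frame of a net by Proposition 4(b). By (7) and (8), at $o$,
$$\mu^\varepsilon=\beta_1-\varepsilon a\vartheta,\qquad\nu^\varepsilon=\beta_2+\varepsilon b\vartheta. \tag{11}$$
Put $\vartheta^\varepsilon=\varepsilon(\nu^\varepsilon-\mu^\varepsilon)/\kappa$. Then (4) gives
$$\kappa^2\,\vartheta^\varepsilon\wedge\vartheta^\varepsilon=-[\mu^\varepsilon,\nu^\varepsilon]=-[\beta_1,\beta_2]+2abA=\kappa(\sigma-a+b)A .$$
So the two seeds describe surfaces exactly when $\sigma(0)\neq a-b$. Proposition 4(c) now gives the bijection.

Let $\lambda=0$ and $b=a$. Both substitutions in (7) become $Z\mapsto-\varepsilon a(T-T^{-1})$. The two components of $F$ therefore lie in $\mathfrak L$ already. So we may take $H=1$, and (11) holds at every point.

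At $T=1$ both frames equal $f$, so the three surfaces have the same normal. Also
$$\vartheta^\varepsilon=\vartheta+\varepsilon(\beta-2\beta_1)/\kappa,\qquad f(\beta-2\beta_1)f^{-1}=n\times dn-\kappa(r_x\,dx-r_y\,dy)=dm .$$
Thus $r^\pm=r\pm m/\kappa$. The Gauss maps of $S^\pm$ are local diffeomorphisms, so $\Sigma$ is exactly the correspondence by equal normals. ∎

## 5. Proof of Theorem C

In this section we enlarge $\rho$ finitely many times. The norm of a fixed element of $O_{-1}$ tends to zero as $\rho\to\infty$.

Let $g\in\mathfrak E$ be a polynomial in $T^{\pm1}$ and $Z$. Suppose that for some even $N>0$ and both $j$, the element $T_j^{-N}g$ lies in the subalgebra $O_0\subset\mathfrak B_j$ and is invertible there. For $(s_j,t_j)\in\mathbb R^2$ put
$$\Theta_j=s_jT_j+t_jZ,\qquad G_j=g\exp(\Theta_je_1)\,g^{-1}\in\mathfrak B_j .$$
Each $G_j$ is a seed, with $G_j^{-1}dG_j=g\,e_1d\Theta_j\,g^{-1}$.

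Call $g$ *admissible* if both seeds are regular. In that case the pair $G_g=(G_1,G_2)$ is nondegenerate. By Proposition 4(a) and (8), it defines a $(\kappa,\lambda)$-net on a surface $\Sigma_g\subset\mathbb R^4$. These are the nets of Theorem C.

### Reduction to a finite linear system

Since $\lambda\Delta\neq0$, the curve (1) is a torus with uniformising coordinate $z$, punctured at the four points $z_1,\dots,z_4$ over $T=0,\infty$. Represent quaternions by complex $2\times2$ matrices, with $e_1=\frac12\operatorname{diag}(i,-i)$.

A solution $F=G_gH$ of the matching problem is holomorphic on the punctured torus. Put $\Psi=\bar gF$. Then $\exp(-\Theta_je_1)\Psi=\bar gH$. So $H\in O_0$ means that this matrix has poles of order at most $N$ over $T_j=\infty$, for both $j$.

For $z_l$ over $T_j=\infty$, let $c_l$ be the residue of $\frac i2\Theta_j\,dz$ at $z_l$. It is linear in $s_j,t_j$. Let $V(c)$ be the space of functions $\psi$, holomorphic on the punctured torus, such that $\psi\,e^{-c_l/(z-z_l)}$ has a pole of order at most $N$ at each $z_l$. The pole condition says that the entries in the two rows of $\Psi$ lie in $V(c)$ and $V(-c)$ respectively.

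These are classical Baker–Akhiezer spaces. Let $\sigma_W,\zeta_W,\wp$ be the Weierstrass functions, and put
$$z_0=\frac1{4N}\sum_l(Nz_l+c_l),\qquad\varphi=\sigma_W(z-z_0)^{4N}\prod_l\frac{e^{c_l\zeta_W(z-z_l)}}{\sigma_W(z-z_l)^N}.$$
The choice of $z_0$ makes $\varphi$ doubly periodic. A function $\psi$ lies in $V(c)$ exactly when $\psi/\varphi$ is elliptic with no pole except one of order at most $4N$ at $z_0$. Hence $V(c)$ has the basis
$$\varphi,\qquad\varphi\,\wp^{(k)}(z-z_0)\quad(0\le k\le4N-2).$$

Two conditions on $\Psi$ remain.

* The matrix $F=g\Psi/(\bar gg)$ must be regular at the finitely many zeros of $\bar gg$. This gives finitely many linear equations.
* The coefficients of $F$ must lie in $\mathbb H_0$ and $\mathbb H_1$ as prescribed in Section 3. This is invariance under two involutions, reality and parity. They fix $g$ and $\exp(\Theta_je_1)$, so they act real-linearly on the finite-dimensional space of matrices $\Psi$. A nonzero element of $V(\pm c)$ has at most $4N$ zeros, so invariance can be tested at $4N+1$ points.

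Thus $\Sigma_g$ is the set where an explicit finite homogeneous linear system has a nonzero solution. Formula (2) then gives the net.

### Realisation of jets

Let $F$ be the extended frame of a germ as in Theorem C. Put $\mathcal A=F^{-1}dF$ and fix $m\ge1$. Write $\mathcal A^Q=Q^{-1}\mathcal AQ+Q^{-1}dQ$.

**Step 1.** *For each $j$ there are coordinates $(s_j,t_j)$ centred at $o$ and a smooth unitary map $Q_j:U\to O_0\subset\mathfrak B_j$ such that*
$$\mathcal A^{Q_j}\equiv e_1\,d\Theta_j\pmod{O_{-m}}.$$

This is a diagonalisation in the style of Drinfeld and Sokolov [2].

The symmetric form $\langle[e_3,\beta_j],\vartheta\rangle$ has eigenvalues $k_1,k_2$ with $k_1k_2=-\Delta_j$. They are distinct near $o$. For $j=1$ this holds because $\Delta_1>0$, and for $j=2$ it follows from (10) and the hypothesis. Order them so that $k_1/k_2<1$, and put $\gamma=(1-k_1/k_2)^{1/2}$.

After a rotation of the frame,
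$$\vartheta=\omega_1e_1+\omega_2e_2,\qquad\beta_j=k_2\omega_2e_1-k_1\omega_1e_2 .$$
The symbol of $\mathcal A$ is then $\beta_j+\xi\vartheta=e\,\tau$, where
$$e=\gamma^{-1}(e_1+\xi k_2^{-1}e_2),\qquad\tau=\gamma(k_2\omega_2+\xi\omega_1),\qquad e^2=e_1^2 .$$

The element $q_0=(e+e_1)e_1$ satisfies $q_0^{-1}eq_0=e_1$ and $\bar q_0q_0=(1+\gamma^{-1})/8>0$. Replace $\xi$ by $Z/T_j$ in $q_0$, and divide by the square root of the resulting scalar series $\bar q_0q_0$. This root exists for large $\rho$. We obtain a unitary gauge after which the symbol is $e_1\tau$.

The $e_1$-component of the flatness equation in degree $1$ is now $d\tau=0$. So $\tau=ds_j+\xi\,dt_j$ for coordinates $s_j,t_j$, and the gauged form is $e_1d\Theta_j$ modulo $O_0$.

Suppose inductively that the gauged form is $e_1d\Theta_j+W$, where $k\geq0$ and $W\in O_{-k}$ is imaginary. Write the symbol of $W$ as $v_1e_1+v^\perp$, with $v^\perp$ orthogonal to $e_1$.

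Flatness in degree $1-k$ gives $\tau\wedge v^\perp=0$. The forms $\tau$ and $dt_j$ are a basis over $\mathbb R[\xi]/(\xi^2-\Delta_j)$. Hence $v^\perp=-[e_1,X]\,\tau$ for a function $X\perp e_1$ of the required parity. The gauge $\exp(T_j^{-k-1}X)$, with $\xi$ replaced by $Z/T_j$, removes $v^\perp$.

By parity, $v_1$ can be nonzero only for odd $k$. Then $W\wedge W\in O_{-k-1}$, so the $e_1$-component of flatness in degree $-k$ gives $dv_1=0$. Write $v_1=d\chi$. The gauge $\exp(-T_j^{-k}\chi e_1)$ removes $v_1$.

The remainder now lies in $O_{-k-1}$. This completes the induction and Step 1.

**Step 2: choice of $g$.** Put $Q_j^\circ=Q_j(o)$, and let $\hat Q_j$ be the sum of its terms of degree at least $-m$. For an even $N\ge m+2$, put
$$g=T^N\hat Q_1+T^{-N}\hat Q_2 .$$
Then $T_j^{-N}g\equiv Q_j^\circ$ modulo $O_{-m-1}$ in $\mathfrak B_j$. So this element is invertible in $O_0$ for large $\rho$.

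Let $\iota=(s_1,t_1,s_2,t_2):U\to\mathbb R^4$ and $G=G_g\circ\iota$. With $Q=(Q_1,Q_2)$, Step 1 gives
$$\eta:=G^{-1}dG\equiv Q^\circ\mathcal A^Q(Q^\circ)^{-1}\pmod{O_{-m}} .$$
In particular, $\eta$ and $\mathcal A$ have the same symbols at $o$. Thus $g$ is admissible.

**Step 3: comparison.** Put $Y=G^{-1}FQ(Q^\circ)^{-1}$. Then $Y(o)=1$ and
$$dY=(Y-1)\eta-\eta(Y-1)+YW'$$
with $\eta\in O_1$ and $W'\in O_{-m}$. By induction, the derivatives of $Y$ of order $k\ge1$ at $o$ lie in $O_{k-1-m}$. Its Taylor polynomial $\hat Y$ of order $m+1$ therefore takes values in $O_0$.

Write $\approx$ for equality of $(m+1)$-jets at $o$. The map $\hat H=\hat YQ^\circ Q^{-1}$ takes values in $O_0$, and $G\hat H\approx F$. Let $c$ be the constant term of $F$, so that $c(o)=1$. Applying $\Pi$ and inverting $1-\mathcal K_G$ gives $\hat H\approx h(G)c$. Hence
$$G\,h(G)\approx Fc^{-1},\qquad w(G)\approx0 .$$

The map $w\circ G_g$ is a submersion defining $\Sigma_g$. So $\Sigma_g$ has a parametrisation $\iota'\approx\iota$. In this parametrisation its extended frame is $\approx Fu$, where $u=|c|\,c^{-1}$ takes values in $U(1)$.

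By (2), the two immersions agree to order $m+1$. After the rotation $u$, their forms $\vartheta$ and $\beta_1$ agree to order $m$. So their Chebyshev parameters agree to order $m+1$ as well. Since $m$ was arbitrary, Theorem C follows. ∎
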